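\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[A Short Proof of the CLT for Ising Models on Random Graphs]{A Short Proof of the Central Limit Theorem for Ising Models on Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
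In this paper, we give a short, self-contained proof of a theorem of Bhowal, Chatterjee and Mukherjee: linear statistics of a high-temperature Ising model on a graphon-sampled random graph satisfy a quenched joint central limit theorem (CLT), with covariance given by the resolvent of the graphon. We fix the graph, write a differential equation for the characteristic function, and bound its error terms by a Poincar\'e inequality, which we also prove. No partition functions, Fredholm determinants or correlation inequalities are needed. The argument gives almost sure convergence in place of convergence in probability. It allows the average degree to grow like any positive power of the number of vertices, and it also yields the associated process and field limits.
\end{abstract}
\maketitle

\section{Introduction}

The Ising model is the basic example of a family of binary variables that interact along the edges of a network. For a symmetric $N\times N$ matrix $J$ with zero diagonal, it is the probability measure
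\begin{equation}\label{eq:ising}
 \Prob_J(\sigma)\propto\exp\Bigl\{\tfrac12\ip{\sigma}{J\sigma}\Bigr\},\qquad \sigma\in\{-1,1\}^N .
\end{equation}
When the couplings are individually weak and the temperature is high, one expects weighted sums of the spins to behave as though $\sigma$ were Gaussian with covariance $(I-J)^{-1}$.

For the magnetization on the complete graph this is classical \cite{EN}. On Erd\H{o}s--R\'enyi graphs it was proved by Kabluchko, L\"owe and Schubert \cite{KLS1,KLS2}, eventually for all diverging average degrees. Stein's method has been applied to the complete graph in \cite{CS,EL} and to approximately regular graphs in \cite{DM}. Lee, Deb and Mukherjee \cite{LDM} use it for linear statistics in the presence of external fields. Their CLT requires the coefficient vector to be an approximate eigenvector of $J$ and, for random graphs, degrees much larger than $N^{1/2}$. Fang, Xie and Zhao \cite{FXZ} obtain CLTs from a Poincar\'e inequality through a martingale embedding. Their application to general ferromagnets assumes that the row sums of $J$ stay below one, and does not identify the variance.

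Bhowal, Chatterjee and Mukherjee \cite{BCM} recently treated random graphs sampled from a graphon, with degrees of order at least $N^{1/3}$, throughout the high-temperature regime. Their main theorem is a quenched joint CLT for the linear statistics
\begin{equation}\label{eq:stat}
 \sigma_N(f):=\frac1{\sqrt N}\sum_{j=1}^N f\Bigl(\frac jN\Bigr)\sigma_j ,
\end{equation}
and the other limit theorems in \cite{BCM} rest on it. Their proof, the only one we know in this generality, writes the moment generating function of $\sigma_N(f)^2$ as a ratio of random partition functions. It replaces these by their means, using first and second moment expansions from \cite{MBCB}. It then evaluates the means through a limit law for quadratic forms, a uniform integrability bound and modified Fredholm determinants, and concludes by the method of moments. The present paper gives a direct proof that uses none of these steps.

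\subsection{The Random Graph Model}

Let $W:[0,1]^2\to[0,1]$ be symmetric and let $\theta_N\in(0,1]$. Let $A_N$ be the symmetric matrix whose entries $A_N(j,k)$, $j\le k$, are independent Bernoulli variables with means $\theta_NW(j/N,k/N)$. The matrices $A_N$ may be placed on a common probability space in any way. Given $A_N$ and an inverse temperature $\beta\ge0$, the spins have law proportional to $\exp\{\frac{\beta}{2N\theta_N}\ip{\sigma}{A_N\sigma}\}$. The diagonal of $A_N$ contributes only a constant factor, so this law is $\Prob_{J_N}$, where
\begin{equation}\label{eq:JN}
 J_N(j,k):=\frac{\beta}{N\theta_N}A_N(j,k)\,\one\{j\ne k\}.
\end{equation}
Write $T_W$ for the integral operator on $L^2[0,1]$ with kernel $W$. High temperature means $\beta\|T_W\|<1$, and in that case we put $R_\beta:=(I-\beta T_W)^{-1}$.

\subsection{Summary of Results}

\begin{itemize}
\item \textit{The multivariate CLT.} Theorem~\ref{thm:clt} is the main theorem of \cite{BCM}, with weaker hypotheses and with almost sure convergence.
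\item \textit{A bound for a fixed interaction matrix.} Proposition~\ref{prop:cf} compares the characteristic function of \eqref{eq:ising} with that of $\mathcal N_N(0,(I-J)^{-1})$. It is the only part of the proof of the CLT that concerns spins.
\item \textit{Process and field limits.} Theorem~\ref{thm:process} recovers the three infinite-dimensional limit theorems of \cite{BCM}. The Poincar\'e inequality replaces the path expansion and the Lebowitz inequality used there.
\end{itemize}

The idea of the proof is as follows. Let $m=J\sigma$ be the vector of local fields. Given $u\in\R^N$, put $v=(I-J)^{-1}u$. Then
\begin{equation}\label{eq:split}
 \ip u\sigma=\ip{v}{\sigma-m}=\sum_j v_j(\sigma_j-\tanh m_j)-D,\qquad D:=\sum_jv_j(m_j-\tanh m_j).
\end{equation}
Each $\sigma_j-\tanh m_j$ has mean zero given the other spins, so the first sum can be integrated by parts. This produces the Gaussian differential equation with variance $\ip uv$, which explains the resolvent. The remainder $D$ is odd in $\sigma$, so it has mean zero. Its gradient is small because $x-\tanh x$ is flat at the origin. A Poincar\'e inequality therefore shows that $D$ is small.

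The individual tools are known. Conditional centering and linearization of $\tanh$ underlie the exchangeable pair arguments of \cite{CS,EL,DM,LDM}, and inverting the regression matrix is familiar from \cite{RR}. The differential equation is Tikhomirov's form of Stein's method \cite{Tik}. The Poincar\'e inequality is a case of a theorem of Wu \cite{Wu}. Stein's method has been combined with concentration inequalities for exponential random graphs \cite{FLSZ}, and with the Poisson equation of the heat-bath dynamics for lattice Ising models \cite{GP}; one can read \eqref{eq:split} as an explicit approximate solution of that equation. Our contribution is the observation that \eqref{eq:split} and two applications of the Poincar\'e inequality prove the whole theorem.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean or $L^2$ norm of a vector or function, and for the operator norm of a matrix or operator. The supremum norm is $\|\cdot\|_\infty$. Expectation and variance under $\Prob_J$ are $\E_J$ and $\Var_J$, while $\E$ averages over the graph. The relation $a_N\lesssim b_N$ means $a_N=O(b_N)$.

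\subsection{Preliminaries}\label{sec:prelim}

For a function $F$ on $\{-1,1\}^N$, let $\sigma^{j\pm}$ be $\sigma$ with its $j$th coordinate set to $\pm1$, and define
\[
 \partial_jF(\sigma):=\tfrac12\bigl(F(\sigma^{j+})-F(\sigma^{j-})\bigr),\qquad P_jF:=\E_J[F\mid\sigma_k,\ k\ne j].
\]
Neither $\partial_jF$ nor $m_j=(J\sigma)_j$ depends on $\sigma_j$. Given the other spins, $\sigma_j$ has mean $\tanh m_j$ and variance $1-\tanh^2m_j$, and $F$ is an affine function of $\sigma_j$ with slope $\partial_jF$. Hence
\begin{equation}\label{eq:ibp}
 \E_J\bigl[(\sigma_j-\tanh m_j)F\bigr]=\E_J\bigl[(1-\tanh^2m_j)\,\partial_jF\bigr],\qquad
 \E_J|F-P_jF|^2\le\E_J|\partial_jF|^2 .
\end{equation}

Our hypotheses on the random graph are the following.

\begin{assumption}\label{ass}
\textup{(1)} $W$ is Riemann integrable. \textup{(2)} $\beta\|T_W\|<1$. \textup{(3)} $N\theta_N\gtrsim N^{\varepsilon}$ for some $\varepsilon>0$.
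\end{assumption}

The hypotheses of \cite{BCM} imply these with $\varepsilon=1/3$. That paper also assumes that $\theta_N$ converges and that $x\mapsto W(x,x)$ is Riemann integrable, which we do not need.

\section{Main Results}

\subsection{The Multivariate CLT}

\begin{thm}\label{thm:clt}
Under Assumption~\ref{ass}, almost every realization of $(A_N)_{N\ge1}$ has the following property. For all $k\ge1$ and all Riemann integrable $f_1,\dots,f_k:[0,1]\to\R$, the law of $(\sigma_N(f_1),\dots,\sigma_N(f_k))$ under $\Prob_{J_N}$ converges weakly to $\mathcal N_k(0,\Sigma)$, where
\[
 \Sigma_{ab}=\ip{f_a}{(I-\beta T_W)^{-1}f_b},\qquad 1\le a,b\le k .
\]
In particular, the conditional law given $A_N$ converges weakly in probability to $\mathcal N_k(0,\Sigma)$, and the unconditional law converges weakly to the same limit.
\end{thm}

We prove Theorem~\ref{thm:clt} in Section~\ref{sec:pf-clt}.

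\begin{example}
For $W(x,y)=xy$ we have $\|T_W\|=1/3$. Thus $\sigma_N(1)$ has limiting variance $1+3\beta/(12-4\beta)$ for every $\beta<3$. The last row sum of $J_N$ tends to $\beta/2$ in probability, so a condition on row sums would miss the range $2<\beta<3$.
\end{example}

\subsection{A Bound for a Fixed Interaction Matrix}

Theorem~\ref{thm:clt} follows from the next estimate, which is proved in Section~\ref{sec:pf-cf}.

\begin{prop}\label{prop:cf}
Let $J$ be symmetric, with nonnegative entries, zero diagonal and $\|J\|<1$. Put
\[
 \kappa:=\frac1{1-\|J\|},\qquad \alpha:=\max_j\Bigl(\sum_kJ_{jk}^2\Bigr)^{1/2}.
\]
Then, for every $u\in\R^N$,
\begin{equation}\label{eq:cf}
 \Bigl|\E_Je^{\ii\ip u\sigma}-e^{-\frac12\ip u{(I-J)^{-1}u}}\Bigr|
 \le\kappa\|u\|^2\bigl(\|u\|_\infty+\kappa\alpha^2\bigr)+3\kappa^2\alpha\|u\| .
\end{equation}
\end{prop}

\subsection{Process and Field Limits}

Let $B$ be a standard Brownian motion, and put $\chi(f):=\int_0^1R_\beta^{1/2}f\dd B$ for $f\in L^2[0,1]$. This is a centered Gaussian process with covariance $\ip f{R_\beta g}$. Let $X$ be the continuous version of $t\mapsto\chi(\one_{[0,t]})$; the proof below shows that one exists. Expanding $R_\beta^{1/2}-I$ in an eigenbasis of $T_W$ gives the series by which $X$ is defined in \cite{BCM}.

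Let $e_0=1$ and $e_k(x)=\sqrt2\cos(\pi kx)$ for $k\ge1$. Let $H^{-s}$ be the Hilbert space of series $\sum_{k\ge0}a_ke_k$ with finite squared norm $\sum_k(1+\pi^2k^2)^{-s}a_k^2$. For $s>1/2$, the spin field $\eta_N=N^{-1/2}\sum_j\sigma_j\delta_{j/N}$ is identified with $\sum_k\sigma_N(e_k)e_k\in H^{-s}$.

\begin{thm}\label{thm:process}
Under Assumption~\ref{ass}, for almost every realization of $(A_N)_{N\ge1}$, the following limits hold in distribution under $\Prob_{J_N}$.
\begin{enumerate}
\item[(a)] The process $S_N(t):=\sigma_N(\one_{[0,t]})$ converges to $X$ in the Skorokhod space $D[0,1]$.
\item[(b)] Let $\mathcal C$ be a set of absolutely continuous functions that is compact for the norm $|f(1)|+\int_0^1|f'|$. Then $(\sigma_N(f))_{f\in\mathcal C}$ converges in $C(\mathcal C)$ to $\bigl(f(1)X(1)-\int_0^1Xf'\bigr)_{f\in\mathcal C}$.
\item[(c)] For every $s>1/2$, $\eta_N$ converges in $H^{-s}$ to $\eta:=\sum_k\chi(e_k)e_k$.
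\end{enumerate}
The same limits hold unconditionally.
\end{thm}

The proof is in Section~\ref{sec:pf-process}.

\section{Proofs of the Main Results}

Besides \eqref{eq:ibp}, the proof of Theorem~\ref{thm:clt} uses two lemmas, both proved from first principles in Appendix~\ref{app}. Lemma~\ref{lem:poincare} says that, for $J$ as in Proposition~\ref{prop:cf} and real $F$,
\begin{equation}\label{eq:poincare}
 \Var_JF\le\kappa\sum_k\E_J(\partial_kF)^2 .
\end{equation}
Lemma~\ref{lem:norm} says that $\|J_N-\E J_N\|\to0$ almost surely.

\subsection{Proof of Proposition~\ref{prop:cf}}\label{sec:pf-cf}

Let $v$ and $D$ be as in \eqref{eq:split}, and put $s:=\ip uv$. Note that $\|v\|\le\kappa\|u\|$ and $s\ge0$.

\smallskip
\noindent\textit{Step 1: the local fields and the remainder are small.}
The measure $\Prob_J$ is invariant under $\sigma\mapsto-\sigma$, so the odd functions $m_j$ and $D$ have mean zero. Since $\partial_km_j=J_{jk}$, the inequality \eqref{eq:poincare} gives
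\begin{equation}\label{eq:m}
 \E_Jm_j^2\le\kappa\alpha^2 .
\end{equation}
The function $g(x)=x-\tanh x$ satisfies $0\le g'(x)=\tanh^2x\le|x|$. Flipping $\sigma_k$ moves $m_j$ by $2J_{jk}\le2\alpha$. By the mean value theorem, $|\partial_kg(m_j)|\le J_{jk}(|m_j|+2\alpha)$. Therefore
\[
 |\partial_kD|\le(Jw)_k,\qquad\text{where }w_j:=|v_j|\,(|m_j|+2\alpha).
\]
Now apply \eqref{eq:poincare} to $D$, and use $\|J\|\le1$, \eqref{eq:m} and $\kappa\ge1$:
\begin{equation}\label{eq:D}
 \E_JD^2\le\kappa\,\E_J\|w\|^2\le\kappa\|v\|^2\bigl(\sqrt\kappa\,\alpha+2\alpha\bigr)^2\le\bigl(3\kappa^2\alpha\|u\|\bigr)^2 .
\end{equation}

\noindent\textit{Step 2: the differential equation.}
For $t\in[0,1]$, let $F:=e^{\ii t\ip u\sigma}$ and $\varphi(t):=\E_JF$. Then $\partial_jF=\frac12\sigma_j(1-e^{-2\ii tu_j\sigma_j})F$, so
\[
 |\partial_jF|\le|u_j|\qquad\text{and}\qquad|\partial_jF-\ii tu_jF|\le u_j^2 .
\]
Together with \eqref{eq:ibp}, \eqref{eq:m} and $\tanh^2x\le x^2$, this gives
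\[
 \bigl|\E_J[(\sigma_j-\tanh m_j)F]-\ii tu_j\varphi(t)\bigr|\le u_j^2+\kappa\alpha^2|u_j| .
\]
Multiply by $|v_j|$ and sum over $j$. Since $\varphi'(t)=\ii\,\E_J[\ip u\sigma F]$, the decomposition \eqref{eq:split} yields
\[
 |\varphi'(t)+st\varphi(t)|\le\bigl(\|u\|_\infty+\kappa\alpha^2\bigr)\sum_j|u_jv_j|+\E_J|D| .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:D}, this is at most the right side of \eqref{eq:cf}. The proposition follows because
\[
 \varphi(1)-e^{-s/2}=\int_0^1e^{-s(1-t^2)/2}\bigl(\varphi'(t)+st\varphi(t)\bigr)\dd t
\]
and the exponential factor is at most one. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}\label{sec:pf-clt}

By Lemma~\ref{lem:norm}, we may fix a realization with $\|J_N-\E J_N\|\to0$. Write $\kappa_N$ and $\alpha_N$ for the constants of Proposition~\ref{prop:cf} attached to $J_N$. The entries of $\E J_N$ lie in $[0,\beta/N]$, and no row of a matrix has norm larger than the operator norm. Hence
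\[
 \alpha_N\le\|J_N-\E J_N\|+\beta N^{-1/2}\to0 .
\]

Let $I_j:=(\frac{j-1}N,\frac jN]$, and let $U:\R^N\to L^2[0,1]$ be the isometry $Uu:=\sqrt N\sum_ju_j\one_{I_j}$. The operator $U(\E J_N)U^*$ has kernel $\beta W(j/N,k/N)\one\{j\ne k\}$ on $I_j\times I_k$. A Riemann integrable function is bounded and almost everywhere continuous, so this kernel converges to $\beta W$ almost everywhere and in $L^2$. The $L^2$ norm of a kernel bounds its operator norm. Therefore $T_N:=UJ_NU^*$ converges to $\beta T_W$ in norm. It follows that $\|J_N\|=\|T_N\|\to\beta\|T_W\|<1$. Thus $\kappa_N$ is bounded for large $N$, and $(I-T_N)^{-1}\to R_\beta$ in norm.

Given $c\in\R^k$, let $f:=\sum_ac_af_a$ and $u_j:=f(j/N)/\sqrt N$, so that $\ip u\sigma=\sum_ac_a\sigma_N(f_a)$. Then $\|u\|\le\|f\|_\infty$ and $\|u\|_\infty\to0$, so the right side of \eqref{eq:cf} tends to zero. Moreover, $Uu\to f$ in $L^2$ by Riemann integrability, and $(I-T_N)U=U(I-J_N)$. Hence
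\[
 \ip u{(I-J_N)^{-1}u}=\ip{Uu}{(I-T_N)^{-1}Uu}\to\ip f{R_\beta f}=\ip c{\Sigma c} .
\]
We conclude that $\E_{J_N}\exp\{\ii\sum_ac_a\sigma_N(f_a)\}\to e^{-\ip c{\Sigma c}/2}$ for every $c$, and L\'evy's continuity theorem gives the almost sure statement. This implies convergence in probability, and the unconditional limit follows by bounded convergence. \qed

\subsection{Proof of Theorem~\ref{thm:process}}\label{sec:pf-process}

Keep the realization fixed above, and take $N$ large enough that $\kappa_N$ is bounded. For $Y=\ip u\sigma$ we have $\partial_jY=u_j$ and $\partial_j(Y^2)=2u_j(Y-u_j\sigma_j)$. Applying \eqref{eq:poincare} to $Y$, to each $Y-u_j\sigma_j$, and then to $Y^2$ gives
\begin{equation}\label{eq:mom}
 \E_{J_N}Y^2\le\kappa_N\|u\|^2,\qquad \E_{J_N}Y^4=\Var_{J_N}(Y^2)+(\E_{J_N}Y^2)^2\le5\kappa_N^2\|u\|^4 .
\end{equation}

(a) Let $\widetilde S_N(t):=\ip{U^*\one_{[0,t]}}\sigma$ be the linear interpolation of $S_N$. It satisfies $\widetilde S_N(0)=0$ and $\|S_N-\widetilde S_N\|_\infty\le N^{-1/2}$. Since $\|U^*\|=1$, the bound \eqref{eq:mom} gives
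\[
 \E_{J_N}\bigl(\widetilde S_N(t)-\widetilde S_N(t')\bigr)^4\le5\kappa_N^2(t-t')^2 .
\]
This is Kolmogorov's criterion for tightness in $C[0,1]$ \cite[Theorem~XIII.1.8]{RY}. Theorem~\ref{thm:clt} identifies the finite-dimensional limits. So $X$ has a continuous version, $\widetilde S_N$ converges to it in $C[0,1]$, and $S_N$ converges to it in $D[0,1]$.

(b) For bounded measurable $x$, put $\Psi(x)(f):=f(1)x(1)-\int_0^1xf'$. Since $\mathcal C$ is bounded, $\Psi$ is a bounded linear map into $C(\mathcal C)$ for the supremum norms. Substituting $f(j/N)=f(1)-\int_{j/N}^1f'$ in \eqref{eq:stat} gives $\sigma_N(f)=\Psi(S_N)(f)$. Now $\Psi(\widetilde S_N)$ converges in distribution to $\Psi(X)$ by the proof of (a), and $\|\Psi(S_N)-\Psi(\widetilde S_N)\|_\infty\lesssim N^{-1/2}$.

(c) For every $k$ we have $\E_{J_N}\sigma_N(e_k)^2\le2\kappa_N$ by \eqref{eq:mom}, and $\Var\chi(e_k)\le\|R_\beta\|$. Deleting the terms with $k>K$ therefore changes $\eta_N$ and $\eta$ by elements whose mean squared norm is $O\bigl(\sum_{k>K}k^{-2s}\bigr)$, uniformly in $N$. For fixed $K$, the truncated series converge in distribution by Theorem~\ref{thm:clt}. Test against a bounded Lipschitz function, and let $N\to\infty$ and then $K\to\infty$.

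The unconditional statements again follow by bounded convergence. \qed

\begin{thebibliography}{99}

\bibitem{BCM} S. Bhowal, A. Chatterjee and S. Mukherjee. Scaling limits for Ising models on inhomogeneous random graphs and applications. arXiv:2608.12804, 2026.

\bibitem{CS} S. Chatterjee and Q.-M. Shao. Nonnormal approximation by Stein's method of exchangeable pairs with application to the Curie--Weiss model. \emph{Ann. Appl. Probab.} 21:464--483, 2011.

\bibitem{DM} N. Deb and S. Mukherjee. Fluctuations in mean-field Ising models. \emph{Ann. Appl. Probab.} 33:1961--2003, 2023.

\bibitem{Dob} R. L. Dobrushin. Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.} 15:458--486, 1970.

\bibitem{EL} P. Eichelsbacher and M. L\"owe. Stein's method for dependent random variables occurring in statistical mechanics. \emph{Electron. J. Probab.} 15:962--988, 2010.

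\bibitem{EN} R. S. Ellis and C. M. Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Z. Wahrsch. Verw. Gebiete} 44:117--139, 1978.

\bibitem{FLSZ} X. Fang, S.-H. Liu, Q.-M. Shao and Y.-K. Zhao. Normal approximation for exponential random graphs. arXiv:2404.01666, 2024.

\bibitem{FXZ} X. Fang, Y. Xie and Y.-K. Zhao. Central limit theorem for high temperature spin models via martingale embedding. arXiv:2511.06196, 2025.

\bibitem{FK} Z. F\"uredi and J. Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica} 1:233--241, 1981.

\bibitem{GP} T. M. Garoni and A. Perez. Berry--Esseen bounds for high-temperature Ising models. arXiv:2610.25746, 2026.

\bibitem{KLS1} Z. Kabluchko, M. L\"owe and K. Schubert. Fluctuations of the magnetization for Ising models on dense Erd\H{o}s--R\'enyi random graphs. \emph{J. Stat. Phys.} 177:78--94, 2019.

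\bibitem{KLS2} Z. Kabluchko, M. L\"owe and K. Schubert. Fluctuations of the magnetization for Ising models on Erd\H{o}s--R\'enyi random graphs: the regimes of small $p$ and the critical temperature. \emph{J. Phys. A} 53:355004, 2020.

\bibitem{LDM} S. Lee, N. Deb and S. Mukherjee. Fluctuations in random field Ising models. arXiv:2503.21152, 2025.

\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}. Second edition, American Mathematical Society, 2017.

\bibitem{MBCB} S. Mukherjee, S. Bhowal, A. Chatterjee and B. B. Bhattacharya. Ising models on inhomogeneous random graphs: inference, local asymptotic minimaxity, and limit of experiments. arXiv:2606.07065, 2026.

\bibitem{RR} G. Reinert and A. R\"ollin. Multivariate normal approximation with Stein's method of exchangeable pairs under a general linearity condition. \emph{Ann. Probab.} 37:2150--2173, 2009.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

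\bibitem{Tik} A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25:790--809, 1980.

\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12:389--434, 2012.

\bibitem{Wu} L. Wu. Poincar\'e and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition. \emph{Ann. Probab.} 34:1960--1989, 2006.

\end{thebibliography}

\appendix

\section{Two Technical Lemmas}\label{app}

The first lemma is a special case of \cite[Theorem~2.1]{Wu}. The proof below applies Dobrushin's oscillation estimate \cite{Dob} to an eigenfunction, as in M.-F. Chen's bound for the spectral gap \cite[Theorem~13.1]{LP}.

\begin{lemma}\label{lem:poincare}
For $J$ as in Proposition~\ref{prop:cf}, the inequality \eqref{eq:poincare} holds for every real function $F$.
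\end{lemma}

\begin{proof}
The operator $L:=\sum_j(I-P_j)$ is a sum of orthogonal projections in $L^2(\Prob_J)$ and vanishes on constants. By \eqref{eq:ibp},
\[
 \E_J[F\,LF]=\sum_j\E_J(F-P_jF)^2\le\sum_j\E_J(\partial_jF)^2 .
\]
By the spectral theorem, it suffices to show that $\lambda\ge1-\|J\|$ whenever $LG=\lambda G$ for a nonconstant real function $G$.

Put $\delta_k:=\|\partial_kG\|_\infty$, so that $\delta\ne0$. We have
\[
 P_jG(\sigma)=p_j\,G(\sigma^{j+})+(1-p_j)\,G(\sigma^{j-}),\qquad p_j:=\tfrac12(1+\tanh m_j).
\]
For $k\ne j$, flipping $\sigma_k$ changes each of the two values of $G$ by at most $2\delta_k$, and changes $p_j$ by at most $J_{jk}$. The two values differ from each other by at most $2\delta_j$. Hence $\|\partial_kP_jG\|_\infty\le\delta_k+J_{jk}\delta_j$ for $k\ne j$, while $\partial_kP_kG=0$. Applying $\partial_k$ to the equation $(N-\lambda)G=\sum_jP_jG$ gives
\[
 (N-\lambda)\delta_k\le(N-1)\delta_k+(J\delta)_k,\qquad\text{that is,}\qquad(1-\lambda)\delta_k\le(J\delta)_k .
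\]
Multiplying by $\delta_k$ and summing, we get $(1-\lambda)\|\delta\|^2\le\ip\delta{J\delta}\le\|J\|\,\|\delta\|^2$.
\end{proof}

The second lemma is the standard trace bound (compare \cite{FK}), with a fixed exponent.

\begin{lemma}\label{lem:norm}
If $N\theta_N\gtrsim N^\varepsilon$ for some $\varepsilon>0$, then $\|J_N-\E J_N\|\to0$ almost surely.
\end{lemma}

\begin{proof}
Put $d:=N\theta_N$ and $\xi_{jk}:=A_N(j,k)-\E A_N(j,k)$, and fix an integer $r\ge3/\varepsilon$. Then $\tr(J_N-\E J_N)^{2r}$ is $(\beta/d)^{2r}$ times the sum, over closed walks of length $2r$ in the complete graph, of the product of the $\xi_{jk}$ along the walk. This product has mean zero unless every edge of the walk is used at least twice. In that case the walk has $\ell\le r$ distinct edges, and the mean is at most $\theta_N^\ell$ in absolute value, because $\E|\xi_{jk}|^n\le\theta_N$ for $n\ge2$. A walk with $\ell$ distinct edges visits at most $\ell+1$ vertices, so there are at most $(\ell+1)^{2r}N^{\ell+1}$ such walks. Thus
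\[
 \E\|J_N-\E J_N\|^{2r}\le\E\tr(J_N-\E J_N)^{2r}\lesssim d^{-2r}\sum_{\ell=1}^rNd^{\ell}\lesssim Nd^{-r}\lesssim N^{-2}.
\]
Hence $\sum_N\|J_N-\E J_N\|^{2r}<\infty$ almost surely.
\end{proof}

\begin{remark}
Lemma~\ref{lem:norm} is the only place where Assumption~\ref{ass}(3) is used. One can go further with the matrix Bernstein inequality \cite[Theorem~1.4]{Tropp}, which \cite{BCM} uses for its process limits. It states that independent centered symmetric $N\times N$ matrices $M_e$ with $\|M_e\|\le b$ and $\|\sum_e\E M_e^2\|\le V$ satisfy
\[
 \Prob\Bigl(\Bigl\|\sum_eM_e\Bigr\|\ge t\Bigr)\le2N\exp\Bigl\{-\frac{t^2}{2V+2bt/3}\Bigr\}.
\]
Splitting $J_N-\E J_N$ into one summand per pair of vertices gives $b=\beta/d$ and $V=\beta^2/d$. By the Borel--Cantelli lemma, Theorems~\ref{thm:clt} and~\ref{thm:process} therefore hold whenever $N\theta_N/\log N\to\infty$. We do not treat more slowly diverging degrees, which \cite{KLS2} covers for the magnetization on Erd\H{o}s--R\'enyi graphs.
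\end{remark}

\end{document}
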